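\documentclass[10pt,aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ex}{\mathbb{E}}
\begin{document}
\title{Limits to entanglement-assisted energy transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much initial entanglement can improve energy transport through a driven, noisy network of two-level sites. Preparations of $N$ control sites are compared with the best separable preparation that has the same mean number of excitations. To leading order in time, entanglement raises the efficiency by a factor of at most $4/3$, whatever the size, the couplings and the energy. When all control sites contribute, the advantage is strict at every intermediate energy, and only a symmetrically coupled Bell pair reaches $4/3$. If the population of every site is fixed, the optimal factor is $2$, and $8/\pi$ suffices for any number of drains. At arbitrary times, the optimal factor for one excitation is $(1-1/N)^{1-N}<e$, while for two excitations the advantage is unbounded.
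\end{abstract}
\maketitle

\section{Introduction}

The efficiency with which a quantum network delivers energy depends on its environment \cite{Plenio,Mohseni} and on its initial state \cite{Schijven,Alterman}. In engineered networks the initial state can be chosen, so it matters what is gained by making it entangled. Cifuentes and Semi\~ao \cite{CS} studied this question numerically for a driven four-site network with a source, a drain and two control sites. They found that a Bell state of the control sites can deliver more energy at early times than the corresponding incoherent mixture. More recently, Liebert and Scholes \cite{LS} obtained rigorous bounds on the change in a transport signal when the initial state is replaced by its dephased version.

Dephasing removes more than entanglement. Product states can carry coherence between sites, and coherence is easily mistaken for entanglement when only one excitation is considered \cite{Tiersch}. To isolate entanglement, one should compare with the \emph{best separable state of the same energy}. Separable ranges of spectroscopic signals are considered in Ref.~\cite{LS2}. For equal couplings, the comparison can be made with collective spin operators \cite{Dicke,Toth}. For general couplings, the closest result we know is that of Mok \textit{et al.}\ \cite{Mok}, who bounded the largest collective decay rate in terms of product states. Their estimate rests on Ref.~\cite{Bravyi}, contains a factor $6$, and does not constrain the energy.

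Here we find the optimal constants for arbitrary couplings, sizes and energies. The main tool is an upper bound on the collective transfer amplitude at fixed energy. Bounds on this quantity are also known for fermion pairs and hard-core bosons \cite{Yang,Tennie,Christiansen}. Ours takes the form of a product-state optimization and stays within a factor $4/3$ of the exact value for every coupling pattern.

Section~\ref{model} defines the network and derives its short-time efficiency. Section~\ref{results} treats fixed energy, fixed site populations and longer times, in that order. Section~\ref{conc} summarizes and lists what remains open.

\section{Network and Equation of Motion}\label{model}

We consider a finite network of two-level sites with states $|g\rangle,|e\rangle$ and Hamiltonian ($\hbar=1$)
\begin{equation}\label{ham}
\mathcal H(t)=\sum_j\epsilon_j(t)\,n_j+\sum_{i\ne j}J_{ij}\,\sigma_i^+\sigma_j^- .
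\end{equation}
Here $n_j=\sigma_j^+\sigma_j^-$, the matrix $J$ is Hermitian with zero diagonal, and the drives $\epsilon_j(t)$ are bounded and piecewise continuous. Site $0$ is the drain and site $j_s$ is the source. With $\mathcal D[a]\varrho=2a\varrho a^\dagger-\{a^\dagger a,\varrho\}$, the network state obeys $\dot\varrho=\mathcal L_t\varrho$, where
\begin{align}\label{master}
\mathcal L_t={}&-i[\mathcal H(t),\,\cdot\,]+\Gamma_s\mathcal D[\sigma^+_{j_s}]\nonumber\\
&+\Gamma_d\mathcal D[\sigma_0^-]+\sum_j\gamma_j\mathcal D[n_j].
\end{align}

The control sites $1,\dots,N$ start in an arbitrary state $\rho$, and all other sites start in $|g\rangle$. As in Ref.~\cite{CS}, energy is counted in quanta: the energy of $\rho$ is $E=\tr(\rho\,n)$, with $n=n_1+\dots+n_N$. The transport efficiency is $2\Gamma_dP_\rho(t)$, where
\begin{equation}
P_\rho(t)=\int_0^t\tr[n_0\,\varrho(t')]\,dt' .
\end{equation}
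A state is called separable if it is a mixture of products of $N$ single-site states.

Let $r_j$ be the graph distance from site $j$ to the drain, and let $\ell\ge1$ be the smallest such distance among the control sites. We assume $r_{j_s}\ge\ell$, so that the source does not mask the initial state. Define
\begin{equation}\label{L}
c_j=\frac{(J^\ell)_{0j}}{\ell!},\quad L=\sum_{j=1}^Nc_j\sigma_j^-,\quad R(\rho)=\tr(\rho L^\dagger L).
\end{equation}
Thus $c_j$ sums the amplitudes of the paths of length $\ell$ from $j$ to the drain. We now show that, for every $\rho$ and $t>0$,
\begin{equation}\label{short}
\left|\frac{2\ell+1}{t^{2\ell+1}}\,P_\rho(t)-R(\rho)\right|\le\Lambda^{2\ell+1}t,
\end{equation}
where
\[
\Lambda=4(\Gamma_s+\Gamma_d)+2\max_j\Big[\sup_t|\epsilon_j|+\sum_i|J_{ij}|+2\gamma_j\Big].
\]

Let $|A\rangle$ be the basis state whose excited sites form the set $A$, and put $\Phi(A)=\sum_{j\in A}\max(\ell-r_j,0)$. Give $|A\rangle\langle A'|$ the level $\Phi(A)+\Phi(A')$. The initial state has level zero. Hopping raises the level by at most one, and no other term of Eq.~(\ref{master}) raises it. The observable $n_0$ only sees terms with $A=A'$ and $\Phi(A)\ge\ell$. Hence the Dyson series of $\tr[n_0\varrho(t)]$ starts at order $2\ell$, with the term
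\[
\frac{t^{2\ell}}{\ell!^2}\tr\big[n_0T^\ell\varrho(0)T^{\dagger\ell}\big],
\]
where $T$ is the part of the hopping that raises $\Phi$. If $0\in A$ and $\Phi(A)=\ell$, no other site in the region $r_j<\ell$ is excited. Since $T$ never takes an excitation out of that region, one excitation has made all $\ell$ hops. The term therefore equals $t^{2\ell}R(\rho)$.

For the remainder, apply $m$ adjoint generators to $n_0$. Each local term annihilates operators supported away from it, and enlarges a support by at most one site. By induction, the result is a sum of operators on at most $m+1$ sites each, whose norms add up to at most $m!\Lambda^m$. The ordered time integral contributes $t^m/m!$. With $m=2\ell+1$, the remainder is at most $(\Lambda t)^{2\ell+1}$. Integration over time gives Eq.~(\ref{short}).

\section{Results}\label{results}

From now on, site sums run over the control sites. Local phase rotations preserve populations and separability, so for one drain we take $c_j\ge0$.

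\subsection{Efficiency enhancers - entanglement versus local coherence}

We begin with the network of Ref.~\cite{CS}, in which $\ell=1$ and two control sites couple to the drain with the same strength $c$. The Bell state $(|eg\rangle+|ge\rangle)/\sqrt2$ has $R=2c^2$, and the equal mixture of $|eg\rangle$ and $|ge\rangle$ has $R=c^2$. The product state $(|g\rangle+|e\rangle)^{\otimes2}/2$ has the same energy and $R=3c^2/2$. Half of the gain over the mixture is thus available without entanglement.

To find the best separable preparation in general, let $p_j=\langle n_j\rangle$ and
\begin{align}
s_j&=\sqrt{p_j(1-p_j)},\qquad M(p)=\sum_jc_js_j,\nonumber\\
S(p)&=M(p)^2+\sum_jc_j^2p_j^2 .\label{S}
\end{align}
A pure product state has $|\langle\sigma_j^-\rangle|=s_j$ and
\[
R=\Big|\sum_jc_j\langle\sigma_j^-\rangle\Big|^2+\sum_jc_j^2p_j^2\le S(p),
\]
with equality for aligned phases. Moreover,
\[
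S(p)=\sum_jc_j^2p_j+\sum_{i\ne j}c_ic_js_is_j
\]
is concave, because $s_is_j$ is the geometric mean of two nonnegative concave functions. Mixing therefore does not help, and $S(p)$ is the largest $R$ among separable states with populations $p$.

Let $Q_E$ be the largest $R$ among all states of energy $E$, and let $S_E=\max\{S(p):\sum_jp_j=E\}$ be its separable counterpart. Equation~(\ref{short}) is uniform in $\rho$. Whenever $S_E>0$, it gives
\begin{equation}\label{ratio}
\frac{\max_\rho P_\rho(t)}{\max_{\rho\ \mathrm{sep}}P_\rho(t)}=\frac{Q_E}{S_E}+O(t),
\end{equation}
with both maxima taken at energy $E$. Our main result bounds this ratio.

\begin{result}\label{main}
Let $N\ge2$, $0<E<N$, and $c_j>0$ for all $j$. Then
\begin{equation}\label{fourthirds}
1<\frac{Q_E}{S_E}\le\frac43 .
\end{equation}
Equality holds if and only if $N=2$, $c_1=c_2$ and $E=1$, and the only optimal preparation is then $(|eg\rangle+|ge\rangle)/\sqrt2$. The bound $Q_E\le\frac43S_E$ also holds when some $c_j$ vanish.
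\end{result}

The last assertion follows from the others by continuity in the $c_j$. The next two subsections prove the rest, assuming $c_j>0$.

\subsection{An upper bound for entangled preparations}

Replace $p_j^2$ by $p_j$ in Eq.~(\ref{S}) and define
\begin{equation}\label{B}
B(p)=M(p)^2+\sum_jc_j^2p_j,\quad B_E=\max_{\sum_jp_j=E}B(p).
\end{equation}

\begin{result}\label{bound}
For $0<E<N$, one has $Q_E\le B_E$.
\end{result}

Let $q_k$ be the largest eigenvalue of $L^\dagger L$ in the sector with $k$ excitations. It suffices to prove that, for every $k$ and every real $\mu$,
\begin{equation}\label{dual}
q_k-\mu k\le\max_{p\in[0,1]^N}\Big[B(p)-\mu\sum_jp_j\Big].
\end{equation}
Indeed, $B$ is concave for the same reason as $S$, so $B_E$ is concave in $E$. If $\mu$ is the slope of a supporting line at $E$, the right side equals $B_E-\mu E$. Then $L^\dagger L-\mu n\le B_E-\mu E$ as operators, which gives Result~\ref{bound}.

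For $k=0$ and $k=N$, Eq.~(\ref{dual}) follows by taking all $p_j=0$ or all $p_j=1$. Fix $0<k<N$. In this sector, $L^\dagger L$ is an irreducible matrix with nonnegative entries. By the Perron--Frobenius theorem, $q_k$ is simple, with an eigenvector $\psi$ whose components $\psi_A$ are all positive. For positive numbers $x_1,\dots,x_N$, write $x^A=\prod_{j\in A}x_j$ and define
\begin{equation}\label{nu}
f(x)=\sum_{|A|=k}\psi_Ax^A,\qquad \nu(A)=\frac{\psi_Ax^A}{f(x)} .
\end{equation}
In this subsection, $\Ex$ and $\mathrm{Cov}$ refer to the probability distribution $\nu$, and $n_j$ is the indicator of $j\in A$.

\textit{Step 1: negative correlations.} We show that, for every such $x$,
\begin{equation}\label{neg}
K_{ij}:=\mathrm{Cov}(n_i,n_j)\le0\qquad(i\ne j).
\end{equation}
The link between zero-free polynomials and negative correlations used here comes from Refs.~\cite{Branden,BBL}. Related zero-free properties of quantum ground states are studied in Ref.~\cite{Wong}. We give the whole argument.

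Call a polynomial \emph{stable} if it has no zero with all $\mathrm{Im}\,z_j>0$. Identify $|A\rangle$ with the monomial $z^A$, so that $L$ acts as $\sum_jc_j\partial_j$. Let $h$ be the polynomial of a vector with $m\ge1$ excitations, and suppose it is stable. Fix $z$ with all $\mathrm{Im}\,z_j>0$. Since $h$ is affine in $z_j$, the ratio $\partial_jh/h$ is either zero or $1/(z_j-\zeta_j)$, where the root $\zeta_j$ has $\mathrm{Im}\,\zeta_j\le0$. These ratios cannot all vanish, because $\sum_jz_j\partial_jh=mh\ne0$. Hence $\mathrm{Im}(Lh/h)<0$, and $Lh$ is stable.

The operator $X$ that exchanges $g$ and $e$ on every site sends a polynomial $h$ of degree $m\ge0$ to
\[
(-1)^mz_1\cdots z_N\,h(-1/z_1,\dots,-1/z_N),
\]
so it also preserves stability. Therefore $L^\dagger L=XLXL$ preserves stability in sector $k$. Repeated application of $L^\dagger L/q_k$ to the stable monomial $z^A$ converges to a positive multiple of $f$. By Hurwitz's theorem, a locally uniform limit of stable polynomials is stable or identically zero. Thus $f$ is stable.

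Now let $z_l\to x_l$ for all $l\ne i,j$. By Hurwitz's theorem again, the resulting nonzero polynomial
\[
a_{00}+a_{10}z_i+a_{01}z_j+a_{11}z_iz_j
\]
is stable, and its coefficients are nonnegative. Put $\delta=a_{00}a_{11}-a_{10}a_{01}$. If $\delta>0$, then for $\mathrm{Im}\,z_i>0$ it has a root $z_j$ with
\[
\mathrm{Im}\,z_j=\frac{\delta\,\mathrm{Im}\,z_i}{|a_{01}+a_{11}z_i|^2}>0,
\]
which is impossible. So $K_{ij}=x_ix_j\delta/f(x)^2\le0$.

\textit{Step 2: an identity for $q_k$.} Put $u_j=c_j/x_j$, $v_j=c_jx_j$, and
\[
U=\sum_ju_jn_j,\qquad V=\sum_jv_j(1-n_j).
\]
Applied to the vector with components $x^A$, the matrix $L^\dagger L$ gives the components $x^A[\sum_{j\in A}c_j^2+U(A)V(A)]$. The scalar product with $\psi$ yields
\begin{equation}\label{local}
q_k=\Ex\Big[\sum_jc_j^2n_j+UV\Big].
\end{equation}

For $\Delta>0$, we choose the $x_j$ through the unique positive solution of
\begin{equation}\label{uv}
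u_jv_j=c_j^2,\qquad\Delta(v_j-u_j)=c_j^2-\mu .
\end{equation}
These equations imply
\begin{equation}\label{hyp}
(\Delta-u_j)(\Delta+v_j)=\Delta^2-\mu .
\end{equation}
They also give $\sum_jc_j^2n_j-\mu k=\Delta(\sum_jv_j-U-V)$. Equation~(\ref{local}) becomes
\begin{align}\label{identity}
q_k-\mu k={}&\Delta\sum_jv_j-\Delta^2+\mathrm{Cov}(U,V)\nonumber\\
&+(\Ex U-\Delta)(\Ex V-\Delta).
\end{align}

\textit{Step 3: choice of $\Delta$.} There is a $\Delta>0$ with $\Delta^2\ge\mu$ at which the last term vanishes. To see this, note that $\Ex U$ and $\Ex V$ are continuous in $\Delta$. Both are smaller than $\Delta$ when $\Delta$ is large, since $u_j,v_j\to c_j$. If $\mu>0$, then at $\Delta=\sqrt\mu$ Eq.~(\ref{hyp}) gives $u_j=\Delta$, so $\Ex U=k\Delta\ge\Delta$. If $\mu\le0$, then $v_j\ge c_j^2/\Delta$, and $k<N$ implies $\Ex V>\Delta$ for small $\Delta$. The intermediate value theorem applies in both cases.

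For this $\Delta$, Eq.~(\ref{hyp}) shows that
\[
u_j=\Delta-\frac{\Delta^2-\mu}{\Delta+v_j}
\]
is a nondecreasing function of $v_j$, the same function for all sites. The excitation number is fixed, so $\sum_jK_{ij}=0$. Together with Eq.~(\ref{neg}), this gives
\begin{align}
\mathrm{Cov}(U,V)&=-\sum_{i,j}K_{ij}u_iv_j\nonumber\\
&=\sum_{i<j}K_{ij}(u_i-u_j)(v_i-v_j)\le0 .
\end{align}
Hence $q_k-\mu k\le\Delta\sum_jv_j-\Delta^2$.

\textit{Step 4: return to populations.} Take $p_j=v_j/(u_j+v_j)$. Then $c_js_j=u_jv_j/(u_j+v_j)$, and Eq.~(\ref{uv}) gives
\[
\Delta v_j=2\Delta c_js_j+(c_j^2-\mu)p_j .
\]
Summing over $j$ and using $2\Delta M-\Delta^2\le M^2$, we obtain
\[
\Delta\sum_jv_j-\Delta^2\le B(p)-\mu\sum_jp_j .
\]
This proves Eq.~(\ref{dual}) and Result~\ref{bound}.

The bound is exact in two families. For equal couplings and integer $E=k$, concavity and symmetry give $B_k=c^2k(N-k+1)$, the value of the Dicke state \cite{Dicke}. For $E=1$ and any couplings, the Cauchy--Schwarz inequality gives $M^2\le\sum_jc_j^2(1-p_j)$. So $B_1\le\sum_jc_j^2$, which is the value of the normalized state $L^\dagger|g\cdots g\rangle$.

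\subsection{Size of the entanglement advantage}

We now complete the proof of Result~\ref{main}.

\textit{The upper bound for $1\le E<N$.} Let $p$ maximize $B$ at energy $E$. By Result~\ref{bound}, it is enough to show $S(p)\ge\frac34B(p)$. Note that
\begin{equation}\label{gap}
B(p)-S(p)=\sum_jc_j^2s_j^2 .
\end{equation}
If $M=M(p)$ is zero, this difference vanishes. Suppose $M>0$, so that $0<p_j<1$ for some $j$. Then no $p_i$ equals $0$ or $1$. Otherwise, moving a small population $\varepsilon$ between sites $i$ and $j$ would increase $B$ by $2Mc_i\sqrt\varepsilon+O(\varepsilon)$.

The maximum is therefore interior. Put $u_j=c_js_j/p_j$ and $v_j=c_js_j/(1-p_j)$. The Lagrange conditions are $M(u_j-v_j)+c_j^2=\mu$, which is Eq.~(\ref{uv}) with $\Delta=M$. By Eq.~(\ref{hyp}), all the numbers $M-u_j$ have the same sign. They are nonnegative, because
\[
\sum_jp_j(M-u_j)=M(E-1)\ge0 .
\]
The weights $w_j=c_js_j/M=u_jp_j/M$ thus satisfy $\sum_jw_j=1$ and $0<w_j\le p_j<1$. Since $c_j^2p_j=M^2w_j^2/(1-p_j)$, we find
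\begin{align}\label{chain}
B(p)&\ge M^2\sum_j\Big(w_j+\frac{w_j^2}{1-w_j}\Big)=M^2\sum_j\frac{w_j}{1-w_j}\nonumber\\
&\ge4M^2\sum_jw_j^2=4\,[B(p)-S(p)].
\end{align}
The second inequality is $w(1-w)\le1/4$. This proves $S(p)\ge\frac34B(p)$.

If $Q_E=\frac43S_E$, both inequalities in Eq.~(\ref{chain}) must be equalities, so $p_j=w_j=1/2$ for all $j$. This forces $N=2$, $E=1$ and $c_1=c_2=c$. Conversely, in that case $S_1=3c^2/2$ and $Q_1=2c^2$. The top eigenspace of $L^\dagger L$ is spanned by $|eg\rangle+|ge\rangle$ and $|ee\rangle$. The Bell state is the only state of energy one supported there.

\textit{The upper bound for $0<E<1$.} The Cauchy--Schwarz inequality gives $R\le(\sum_jc_j\sqrt{p_j})^2\le E\sum_jc_j^2$, so $Q_E\le EQ_1$. Mixing with the ground state gives $S_E\ge ES_1$. Hence $Q_E/S_E\le Q_1/S_1\le4/3$. Equality would require the symmetric pair, but there $S_E=c^2(2E-E^2/2)$ and $Q_E/S_E\le4/(4-E)<4/3$.

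\textit{The strict advantage.} Suppose $Q_E=S_E$, and let $\Omega$ be a pure product state attaining $S_E$. The function $Q_E$ is concave. If $\lambda+\mu E'$ is a supporting line at $E'=E$, then $\Omega$ is an eigenvector of $L^\dagger L-\mu n$ with the largest eigenvalue $\lambda$. Each nonzero $k$-excitation component of $\Omega$ is then a top eigenvector in its sector, with $q_k=\lambda+\mu k$.

The excitation numbers present in a product state are consecutive. Since $0<E<N$ and $N\ge2$, one of them satisfies $0<k<N$. By the Perron--Frobenius theorem, that component contains every configuration of its sector. Thus $0<p_j<1$ for all $j$, and every sector is present in $\Omega$. So $q_k=\lambda+\mu k$ for all $k$, contradicting $q_0=0$ and $q_1=q_N=\sum_jc_j^2>0$. Result~\ref{main} is proved.

Two consequences help to place the effect. First, it fades in large networks with comparable couplings. Equation~(\ref{gap}) is at most $c_{\max}^2E(1-E/N)$, and uniform populations give $S_E\ge(\sum_jc_j)^2(E/N)(1-E/N)$. Therefore
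\begin{equation}
\frac{Q_E}{S_E}\le1+\frac{Nc_{\max}^2}{(\sum_jc_j)^2},
\end{equation}
which is $1+O(1/N)$ for such networks, uniformly in the energy.

Second, not every entangled state helps. For the symmetric pair, the state $\cos\theta|eg\rangle+e^{i\varphi}\sin\theta|ge\rangle$ with $0\le\theta\le\pi/2$ has concurrence $\mathcal C=\sin2\theta$ and $R=c^2(1+\mathcal C\cos\varphi)$. At leading order, it beats all separable states of its energy exactly when $\mathcal C\cos\varphi>1/2$.

\subsection{Fixed site populations and several drains}

So far the separable competitor could redistribute its excitations. We now require it to have the same population on every site. The mean energies then agree even when the sites have different transition frequencies.

Let $C^\rho_{ij}=\tr(\rho\,\sigma_i^+\sigma_j^-)$, so that $R(\rho)=c^\dagger C^\rho c$. In a network with several drains, each drain has its own complex vector $c$. A matrix inequality for $C^\rho$ covers all of them at once.

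\begin{result}\label{pop}
Every state $\rho$ with populations $p$ satisfies $R(\rho)\le2S(p)$, and the constant $2$ is optimal. Moreover, there is a separable state $\tau$ with the same populations such that $C^\rho\le(8/\pi)\,C^\tau$.
\end{result}

Write $C=C^\rho$, $D=\mathrm{diag}(p_j)$ and $\bar D=I-D$. The matrix $\tilde C=C+\bar D-D$ has entries $\langle\sigma_j^-\sigma_i^+\rangle$, so both $C$ and $\tilde C$ are positive semidefinite. The same holds for
\[
G=\bar DC\bar D+D\tilde CD,
\]
whose diagonal entries are $(1-p_j)^2p_j+p_j^2(1-p_j)=s_j^2$. Now
\begin{align}\label{CG}
C&\le C+(\bar D-D)C(\bar D-D)=2(\bar DC\bar D+DCD)\nonumber\\
&=2G+2D^2(D-\bar D)\le2(G+D^2).
\end{align}
Since $|G_{ij}|\le s_is_j$, this gives $R(\rho)\le2S(p)$.

For optimality, take the state $\sqrt{1-\varepsilon}\,|eg\rangle+\sqrt\varepsilon\,|ge\rangle$ with $c_1=\sqrt\varepsilon$ and $c_2=\sqrt{1-\varepsilon}$. With $s=\sqrt{\varepsilon(1-\varepsilon)}$, one has $R=4s^2$ and $S(p)=2s^2+2s^3$. The ratio $2/(1+s)$ tends to $2$ as $\varepsilon\to0$.

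To construct $\tau$ we use Gaussian phase rounding, a standard device in complex quadratic optimization \cite{So}. Let $\xi$ be a circular complex Gaussian vector with $\Ex[\xi_i^*\xi_j]=G_{ij}$. Put $\alpha_j=s_j\xi_j/|\xi_j|$, or $\alpha_j=0$ if $s_j=0$. Conditioning on $\xi_j$ and using $\Ex|\xi_j|=\sqrt\pi s_j/2$ gives $\Ex[\xi_i^*\alpha_j]=\sqrt\pi G_{ij}/2$. Hence $\Ex[\alpha_i^*\alpha_j]-\frac\pi4G_{ij}$ is the second-moment matrix of $\alpha-\frac{\sqrt\pi}2\xi$, and is positive semidefinite.

Let $\tau$ be the average of the pure product states with populations $p_j$ and $\langle\sigma_j^-\rangle=\alpha_j$. Then $C^\tau_{ij}=\Ex[\alpha_i^*\alpha_j]+\delta_{ij}p_j^2$, and Eq.~(\ref{CG}) yields
\[
C^\tau\ge\frac\pi4G+D^2\ge\frac\pi8C .
\]
This proves Result~\ref{pop}.

The collective decay rate of Ref.~\cite{Mok} has the form $\tr(\Gamma C^\rho)$ with $\Gamma\ge0$. Result~\ref{pop} therefore bounds it by $8/\pi<2.55$ times a separable rate. The bound holds state by state, at equal populations, and for all $\Gamma$ simultaneously.

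\subsection{Longer times}

Equation~(\ref{ratio}) concerns the beginning of the evolution. It does not cover, for instance, the observation time $ct=10$ used in Ref.~\cite{CS}. The next result holds at all times.

\begin{result}\label{long}
Let $N\ge2$ and $\kappa_N=(1-1/N)^{1-N}<e$. For every state $\rho$ with exactly one excitation, there is a separable state $\tau$ of energy one such that
\begin{equation}\label{alltime}
P_\rho(t)\le\kappa_NP_\tau(t)
\end{equation}
for all networks and all times. The constant $\kappa_N$ is optimal. For even $N$, a suitable network allows a state with two excitations to outperform every separable state by any prescribed factor below $N/2$.
\end{result}

For Eq.~(\ref{alltime}) we adapt the phase-averaged product states used for Dicke states in Ref.~\cite{Hayashi}. By linearity, it suffices to treat a pure state $\psi=\sum_j\psi_j\sigma_j^+|g\cdots g\rangle$. If only one amplitude is nonzero, $\psi$ is already separable. Otherwise, choose $y>0$ so that the normalized product $\bigotimes_j(|g\rangle+y\psi_j|e\rangle)$ has energy one. Averaging it over the rotations $e^{i\varphi n}$ gives a separable state $\tau$ that is block diagonal in $n$.

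The one-excitation block of $\tau$ is $\pi_1|\psi\rangle\langle\psi|$. Here $\pi_1$ is the probability of exactly one success in $N$ independent trials whose success probabilities sum to one. Hoeffding \cite{Hoeffding} proved that, at fixed mean, the probability of an integer interval containing the mean is smallest when the success probabilities are equal. Thus $\pi_1\ge1/\kappa_N$ and $|\psi\rangle\langle\psi|\le\kappa_N\tau$. Since $P_\rho(t)$ is a positive linear functional of $\rho$, Eq.~(\ref{alltime}) follows. For two control sites, the factor is $\kappa_2=2$.

For the other assertions, let $\phi$ be a unit vector of the control sites with $k\ge1$ excitations. We construct networks in which $P_\rho(t)/t$ approximates $\langle\phi|\rho|\phi\rangle$ arbitrarily well, uniformly in $\rho$. Choose a unit vector $\chi$ with $k-1$ excitations. Let $Y$ exchange $|\phi\rangle|g\rangle_0$ with $|\chi\rangle|e\rangle_0$ and act as the identity on their orthogonal complement. This unitary conserves the excitation number and leaves the drain with population $\langle\phi|\rho|\phi\rangle$.

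Marvian \cite{Marvian} showed that every excitation-conserving unitary can be implemented with two-site hopping gates, single-site phase gates, and one ancilla that starts and ends in $|g\rangle$. Couple all these sites equally, and set the dissipative rates to zero. Short strong pulses of $\epsilon_j(t)$ approximate the phase gates. Averaging the hopping over the sign changes $\sigma_l^\pm\to-\sigma_l^\pm$ of all sites $l\ne i,j$ leaves only the bond $(i,j)$. By the Trotter formula, rapid phase pulses therefore approximate the hopping gates, as in dynamical decoupling \cite{Viola}. After implementing $Y$, decouple the drain in the same way for a time much longer than the gate sequence. This gives the required approximation, which persists for sufficiently small positive rates by continuity.

Now take for $\phi$ the equal superposition of the one-excitation states. The closest product state to a symmetric state can be chosen symmetric \cite{Hubener}. The largest separable value of $\langle\phi|\rho|\phi\rangle$ is thus $\max_pNp(1-p)^{N-1}=1/\kappa_N$, as found in Ref.~\cite{Wei}. Since $\phi$ itself gives one, $\kappa_N$ is optimal.

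Finally, for $N=2m$ take
\[
\phi=\frac1{\sqrt m}\sum_{l=1}^m\sigma^+_{2l-1}\sigma^+_{2l}|g\cdots g\rangle .
\]
In a pure product state, let $a_l$ and $b_l$ be the moduli of the $|ee\rangle$ and $|gg\rangle$ amplitudes of the $l$th pair. The Cauchy--Schwarz inequality gives $a_l+b_l\le1$. The modulus of the overlap with $\phi$ is at most
\[
\frac1{\sqrt m}\sum_la_l\prod_{l'\ne l}b_{l'}\le\frac1{\sqrt m}\prod_l(a_l+b_l)\le\frac1{\sqrt m}.
\]
Every separable state therefore has $\langle\phi|\rho|\phi\rangle\le2/N$. This completes the proof of Result~\ref{long}.

\section{Conclusions}\label{conc}

Entanglement-assisted transport survives comparison with the best separable preparation, and at short times its size has a universal limit. At equal energy the gain is at most one third. The symmetric Bell pair considered in Ref.~\cite{CS} attains this limit, and no larger network or multipartite state exceeds it. At equal site populations the optimal factor is $2$. With longer driven evolutions the optimal factor for one excitation approaches $e$ for large $N$, and with two excitations no size-independent limit remains.

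Two questions about several drains are left open. We do not know whether $4/3$ remains valid there at equal energy. At equal populations, we have only located the optimal constant between $2$ and $8/\pi$.

\begin{thebibliography}{99}
\bibitem{Plenio} M. B. Plenio and S. F. Huelga, New J. Phys. \textbf{10}, 113019 (2008).
\bibitem{Mohseni} M. Mohseni, P. Rebentrost, S. Lloyd, and A. Aspuru-Guzik, J. Chem. Phys. \textbf{129}, 174106 (2008).
\bibitem{Schijven} P. Schijven and O. M\"ulken, arXiv:1204.0954.
\bibitem{Alterman} S. Alterman, J. Berman, and F. W. Strauch, arXiv:2309.00164.
\bibitem{CS} A. A. Cifuentes and F. L. Semi\~ao, \textit{Energy transport in the presence of entanglement}, arXiv:1701.04135.
\bibitem{LS} J. Liebert and G. D. Scholes, \textit{Operational bounds and diagnostics for coherence in energy transfer}, arXiv:2603.09748.
\bibitem{Tiersch} M. Tiersch, S. Popescu, and H. J. Briegel, Phil. Trans. R. Soc. A \textbf{370}, 3771 (2012).
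\bibitem{LS2} J. Liebert and G. D. Scholes, arXiv:2611.11021.
\bibitem{Dicke} R. H. Dicke, Phys. Rev. \textbf{93}, 99 (1954).
\bibitem{Toth} G. T\'oth, J. Opt. Soc. Am. B \textbf{24}, 275 (2007).
\bibitem{Mok} W.-K. Mok, A. Poddar, E. Sierra, C. C. Rusconi, J. Preskill, and A. Asenjo-Garcia, \textit{Universal scaling laws for correlated decay of many-body quantum systems}, arXiv:2406.00722.
\bibitem{Bravyi} S. Bravyi, D. Gosset, R. K\"onig, and K. Temme, J. Math. Phys. \textbf{60}, 032203 (2019).
\bibitem{Yang} C. N. Yang, Rev. Mod. Phys. \textbf{34}, 694 (1962).
\bibitem{Tennie} F. Tennie, V. Vedral, and C. Schilling, arXiv:1707.07004.
\bibitem{Christiansen} M. R. Christiansen, arXiv:2505.21167.
\bibitem{Branden} P. Br\"and\'en, Adv. Math. \textbf{216}, 302 (2007).
\bibitem{BBL} J. Borcea, P. Br\"and\'en, and T. M. Liggett, J. Amer. Math. Soc. \textbf{22}, 521 (2009).
\bibitem{Wong} B. Wong, S. Bravyi, D. Gosset, and Y. Liu, arXiv:2602.03605.
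\bibitem{So} A. M.-C. So, J. Zhang, and Y. Ye, Math. Program. \textbf{110}, 93 (2007).
\bibitem{Hayashi} M. Hayashi, D. Markham, M. Murao, M. Owari, and S. Virmani, Phys. Rev. A \textbf{77}, 012104 (2008).
\bibitem{Hoeffding} W. Hoeffding, Ann. Math. Statist. \textbf{27}, 713 (1956).
\bibitem{Marvian} I. Marvian, Nat. Phys. \textbf{18}, 283 (2022), arXiv:2003.05524.
\bibitem{Viola} L. Viola, E. Knill, and S. Lloyd, Phys. Rev. Lett. \textbf{82}, 2417 (1999).
\bibitem{Hubener} R. H\"ubener, M. Kleinmann, T.-C. Wei, C. Gonz\'alez-Guill\'en, and O. G\"uhne, Phys. Rev. A \textbf{80}, 032324 (2009).
\bibitem{Wei} T.-C. Wei and P. M. Goldbart, Phys. Rev. A \textbf{68}, 042307 (2003).
\end{thebibliography}
\end{document}
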